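# A short proof that convergence groups contain free semigroups of large critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skenderi proved that a non-elementary convergence group with an expanding coarse-cocycle contains finitely generated free semigroups whose critical exponents are arbitrarily close to, but strictly less than, that of the group. We give a short proof that uses no shadows, conical limit points or Patterson–Sullivan measures. It also shows that these exponents are dense between zero and the exponent of the group.

## 1. The theorem

### Setting

The definitions are those of Blayac–Canary–Zhu–Zimmer [BCZZ1].

Let $M$ be a compact metrizable space. A group $\Gamma\subset\mathrm{Homeo}(M)$ is a *convergence group* if every sequence of distinct elements has a subsequence that converges to some point $p$, locally uniformly on the complement of some point $q$. The points $p$ that arise form the *limit set* $\Lambda$. We assume that $\Gamma$ is *non-elementary*, meaning $\#\Lambda\ge3$. In particular, $\Gamma$ and $M$ are infinite.

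Put $X=\Gamma\sqcup M$ and fix a *compatible metric* $d$ on $X$. Thus $X$ is compact, $M$ keeps its topology, the points of $\Gamma$ are isolated, and $\Gamma$ acts on $X$ as a convergence group, acting on itself by left multiplication.

A function $\phi:\Gamma\times M\to\mathbb R$ is a *coarse-cocycle* if

$$\phi(gh,x)-\phi(g,hx)-\phi(h,x)\quad\text{is uniformly bounded}\tag{1.1}$$

and $\phi$ satisfies a coarse continuity condition that we will not need. It is *expanding*, with *magnitudes* $\|g\|_\phi\in\mathbb R$, if the following hold.

- **(E1)** For each $\epsilon>0$, the difference $\phi(g,x)-\|g\|_\phi$ is bounded on the set of pairs $(g,x)$ with $d(x,g^{-1})>\epsilon$.
- **(E2)** $\phi(g_n,g_n^+)\to+\infty$ whenever the $g_n$ are distinct loxodromic elements whose attracting and repelling points satisfy $\liminf d(g_n^+,g_n^-)>0$.

The *critical exponent* of a subset $A\subset\Gamma$ is

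$$\delta_\phi(A)=\inf\Big\{\tau>0:\sum_{g\in A}e^{-\tau\|g\|_\phi}<\infty\Big\}\in[0,\infty].$$

We write $|w|_S$ for the length of $w$ as a positive word in a set $S$.

**Theorem.** *Let $\sigma$ be an expanding coarse-cocycle for $\Gamma$, and let $0<\delta<\delta'\le\delta_\sigma(\Gamma)\le\infty$. There is a finite set $S\subset\Gamma$ that freely generates $\mathcal T=\bigcup_{k\ge0}S^k$ and has the following properties.*

1. *$\delta_\sigma(\mathcal T)>\delta$.*
2. *For every expanding coarse-cocycle $\phi$ there are $B_1=B_1(\phi)>1$ and $b_1=b_1(\phi)>0$ such that*
$$B_1^{-1}|w|_S-b_1\le\|w\|_\phi\le B_1|w|_S+b_1\qquad(w\in\mathcal T).$$
3. *With $B_1=B_1(\sigma)$, we have $B_1^{-1}\log\#S\le\delta_\sigma(\mathcal T)\le B_1\log\#S$.*
4. *$\delta_\sigma(\mathcal T)<\delta'$. In particular, $\delta_\sigma(\mathcal T)<\delta_\sigma(\Gamma)$.*
5. *For any two expanding coarse-cocycles $\phi_1,\phi_2$ there are $B_2>1$ and $b_2>0$ such that*
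$$B_2^{-1}\|w\|_{\phi_2}-b_2\le\|w\|_{\phi_1}\le B_2\|w\|_{\phi_2}+b_2\qquad(w\in\mathcal T).$$

Taking $\delta'=\delta_\sigma(\Gamma)$ gives the Main Theorem of Skenderi [S1, Theorem 3.1].

### Previous results

Bishop and Jones [BJ] built trees of almost full growth in the orbits of Kleinian groups. Free semigroups of almost full growth were constructed by Mercat [M] for Gromov hyperbolic spaces, and by Paulin–Pollicott–Schapira [PPS, §4.4] for negatively curved manifolds with potentials. Yang [Y, Theorem A] obtained them, with strict inequality of exponents, for non-elementary proper actions on geodesic spaces with a contracting element.

These results concern isometric actions, whereas a magnitude need not be symmetric or satisfy the triangle inequality. To my knowledge, [S1] contains the only previous proof for expanding coarse-cocycles. Related later work treats Zariski dense discrete subgroups of Lie groups [S2], divergence-type semigroups in Kleinian groups [C], and density of growth rates of free subgroups acting on hyperbolic spaces [CLWY].

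### What is new

The contribution is a simpler proof, which also allows $\delta'$ to be chosen freely.

| Task | Proof in [S1] | Proof here |
|---|---|---|
| Many elements in ping-pong position | An Abels–Margulis–Soifer lemma, localization of the Poincaré series, and inductive distance estimates | One explicit semigroup and a Lebesgue number (Lemma 1) |
| Freeness | Nesting and disjointness lemmas for shadows | One application of coarse additivity (Lemma 2) |
| Strict inequality | Uniform conicality, a Patterson measure for $\mathcal T$, a shadow estimate, orbit counting, divergence at the critical exponent, and a Patterson–Sullivan measure for $\Gamma$ | A prescribed number of generators |

The last row is the main saving. We take exactly $\lceil e^{an}\rceil$ generators of magnitude about $n$. This forces the exponent to be close to $a$, so one count gives both (1) and (4).

Several ideas are inherited. Passing through a large contracting semigroup is Mercat's strategy, and choosing a separated subset of an annulus is standard in the works above. Lemma 1 is in the spirit of [AMS] and [BCZZ1, Lemma 2.4]. Lemma 2 is a coarse form of Levi's lemma on words [L], and replaces the shadow estimate [BCZZ1, Proposition 5.1]. Step 4 is the usual blocking argument, also used in [S1].

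## 2. Standard facts

The only results that the proof takes from elsewhere are two classical facts about convergence groups [T, Theorems 2S and 2B].

- **(T1)** Every non-empty closed $\Gamma$-invariant subset of $M$ contains $\Lambda$.
- **(T2)** An element $g$ of infinite order has fixed points $g^+,g^-\in M$ such that $g^{\pm k}\to g^\pm$ locally uniformly on $M\setminus\{g^\mp\}$ as $k\to\infty$. It is called *loxodromic* if $g^+\ne g^-$.

We also use three elementary consequences of the definitions, found in [BCZZ1, Propositions 2.3 and 3.3]. For completeness they are proved in Section 4. Here $\phi$ is any expanding coarse-cocycle.

- **(F1)** For each $\epsilon>0$ there is a finite set $E_\epsilon\subset\Gamma$ such that, for all $g\in\Gamma\setminus E_\epsilon$ and $x\in X$,
$$d(gx,g)<\epsilon\quad\text{or}\quad d(x,g^{-1})<\epsilon.$$
- **(F2)** For each $\epsilon>0$ there is $C_\phi(\epsilon)>0$ such that
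$$d(g^{-1},h)\ge\epsilon\ \Longrightarrow\ \big|\|gh\|_\phi-\|g\|_\phi-\|h\|_\phi\big|\le C_\phi(\epsilon).$$
Since the points of $\Gamma$ are isolated, it follows that multiplying on either side by a fixed element changes magnitudes by a bounded amount.
- **(F3)** For each $R$, the set $\{g\in\Gamma:\|g\|_\phi\le R\}$ is finite.

## 3. Proof of the theorem

### Step 1. A semigroup of full exponent

Choose two distinct limit points and open neighbourhoods $U,V\subset X$ of them, such that $\mathrm{id}\notin U\cup V$ and $d(U,V)=2r>0$. Write $C_\phi=C_\phi(r)$, and abbreviate $C=C_\sigma$ and $\|\cdot\|=\|\cdot\|_\sigma$. Define

$$P=\{g\in\Gamma: g(X\setminus V)\subset U\}=\{g\in\Gamma:g^{-1}(X\setminus U)\subset V\}.$$

Since $U\subset X\setminus V$, each element of $P$ maps $U$ into itself, and $P$ is closed under products. Applying the two defining inclusions to the point $\mathrm{id}$ gives

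$$P\subset U,\qquad P^{-1}\subset V.$$

In particular, $\mathrm{id}\notin P$, and (F2) applies to any two elements of $P$. Hence, for every expanding coarse-cocycle $\phi$,

$$\Big|\|g_1\cdots g_k\|_\phi-\sum_{i=1}^k\|g_i\|_\phi\Big|\le kC_\phi\qquad(g_1,\dots,g_k\in P,\ k\ge1).\tag{3.1}$$

**Lemma 1.** *There is a finite set $K\subset\Gamma$ such that $KPK^{-1}$ contains all but finitely many elements of $\Gamma$.*

*Proof.* The set $X\setminus\Gamma U$ is compact and invariant, and it misses $M$ by (T1). It is therefore a finite invariant subset of $\Gamma$, so it is empty. The same holds for $V$. By compactness, there is a finite set $K$ with $KU=KV=X$. Let $\epsilon$ be a Lebesgue number for these two open covers.

Given $g\notin E_\epsilon$, choose $f,h\in K$ such that $fU$ contains the $\epsilon$-ball about $g$ and $hV$ contains the $\epsilon$-ball about $g^{-1}$. Then (F1) gives $g(X\setminus hV)\subset fU$. That is, $f^{-1}gh\in P$. ∎

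Multiplication by fixed elements changes magnitudes by a bounded amount, so Lemma 1 gives

$$\delta_\sigma(P)=\delta_\sigma(\Gamma).\tag{3.2}$$

### Step 2. Few overlaps

By (F3), there is a finite set $D=D^{-1}\subset\Gamma$ containing $\mathrm{id}$, the set $E_r$, and every $g$ with $\|g\|\le C+1$.

**Lemma 2.** *Let $s,t\in P$ satisfy $\big|\|s\|-\|t\|\big|\le1$. If $s\overline U\cap t\overline U\neq\emptyset$, then $s^{-1}t\in D$.*

*Proof.* Write $su=tv$ with $u,v\in\overline U$, and put $g=s^{-1}t$, so that $gv=u$. We may assume $g\notin E_r$. By (F1), either $d(u,g)<r$ or $d(v,g^{-1})<r$. Exchanging $(s,u)$ with $(t,v)$ inverts $g$ and exchanges these two cases, so we may assume the first.

Since $s^{-1}\in V$ and $u\in\overline U$, we get $d(s^{-1},g)>r$. By (F2),

$$\|t\|=\|sg\|\ge\|s\|+\|g\|-C.$$

Thus $\|g\|\le C+1$. ∎

### Step 3. The generators, and parts (1) and (4)

Fix $a$ with $\delta<a<\delta'$. For integers $n\ge1$, put

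$$P_n=\{g\in P:n\le\|g\|<n+1\},\qquad N_n=\lceil e^{an}\rceil.$$

There are infinitely many $n$ with $\#P_n\ge N_n\cdot\#D$. Otherwise, using (F3) for the initial terms, the series $\sum_{g\in P}e^{-\tau\|g\|}$ would converge for every $\tau>a$, contrary to (3.2).

Take such an $n>C$ and write $N=N_n$. Choose $s_1,\dots,s_N\in P_n$ one at a time, subject to

$$s_j\notin s_1D\cup\dots\cup s_{j-1}D.$$

This is possible because fewer than $N\cdot\#D$ elements are excluded at each stage. Let $S=\{s_1,\dots,s_N\}$ and $\mathcal T=\bigcup_{k\ge0}S^k$. By Lemma 2, the sets $s\overline U$ for $s\in S$ are pairwise disjoint.

*Freeness.* Suppose two different words in $S$ have the same value, and cancel their longest common prefix. Neither remaining word is empty, because $\mathrm{id}\notin P$. So they begin with different letters $s$ and $t$. Their common value then maps $U$ into $sU\cap tU=\emptyset$, which is impossible.

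*The exponent.* By freeness, $\mathcal T$ has exactly $N^k$ elements of length $k$. Comparison with geometric series gives the following implication, for any $\lambda,\mu>0$ and $b\ge0$:

$$\lambda|w|_S-b\le\|w\|\le\mu|w|_S+b\ \text{ on }\mathcal T\setminus\{\mathrm{id}\}
\quad\Longrightarrow\quad
\frac{\log N}{\mu}\le\delta_\sigma(\mathcal T)\le\frac{\log N}{\lambda}.\tag{3.3}$$

By (3.1), the hypothesis holds with $\lambda=n-C$, $\mu=n+1+C$ and $b=0$. Therefore

$$\frac{\log\lceil e^{an}\rceil}{n+1+C}\le\delta_\sigma(\mathcal T)\le\frac{\log\lceil e^{an}\rceil}{n-C}.$$

The constant $C$ does not depend on $n$, so both bounds tend to $a$. Taking $n$ large enough gives $\delta<\delta_\sigma(\mathcal T)<\delta'$. This proves (1) and (4). We now fix this $S$.

### Step 4. Parts (2), (3) and (5)

Let $\phi$ be any expanding coarse-cocycle. By (F3), there is $m\ge1$ such that every element of $\mathcal T$ of length at least $m$ has $\phi$-magnitude at least $C_\phi+1$.

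A word $w$ of length $k\ge m$ splits into $\lfloor k/m\rfloor$ blocks, each of length at least $m$. Apply (3.1) to these blocks for a lower bound, and to the letters of $w$ for an upper bound:

$$\lfloor k/m\rfloor\le\|w\|_\phi\le k\Big(C_\phi+\max_{s\in S}\|s\|_\phi\Big).$$

This proves (2), since the finitely many shorter words can be absorbed into $b_1$.

Part (3) follows from (2) and (3.3). Part (5) follows by applying (2) to $\phi_1$ and $\phi_2$, with $B_2=B_1(\phi_1)B_1(\phi_2)$. The theorem is proved. ∎

## 4. Proofs of the standard facts

**Proof of (F1).** Suppose the assertion fails for a sequence of distinct elements $g_n$. Pass to a subsequence converging to $p$ locally uniformly on $X\setminus\{q\}$. For any open sets $W\ni p$ and $W'\ni q$, and all large $n$,

$$g_n(X\setminus W')\subset W,\qquad\text{equivalently}\qquad g_n^{-1}(X\setminus W)\subset W'.$$

The maps $g_n^{\pm1}$ are injective, so neither $p$ nor $q$ is isolated. We may therefore choose $W$ and $W'$ of diameter less than $\epsilon$ and not containing $\mathrm{id}$. Applying the inclusions to $\mathrm{id}$ gives $g_n\in W$ and $g_n^{-1}\in W'$. Every $x$ satisfies $g_nx\in W$ or $x\in W'$, so the assertion holds for $g_n$, a contradiction. ∎

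**Proof of (F2).** Fix four distinct points of $M$. After decreasing $\epsilon$, we may assume that they are pairwise more than $2\epsilon$ apart. Choose $0<\eta\le\epsilon/2$ such that their images under each element of the finite set $E_{\epsilon/2}$ are pairwise more than $2\eta$ apart.

Let $d(g^{-1},h)\ge\epsilon$. At least two of the four points are at distance more than $\epsilon$ from both $h^{-1}$ and $(gh)^{-1}$. One of these two, say $x$, also satisfies $d(hx,g^{-1})>\eta$. If $h\in E_{\epsilon/2}$, this follows from the choice of $\eta$. Otherwise it holds because (F1) gives $d(hx,h)<\epsilon/2$.

For this $x$, (E1) shows that each of the three terms in (1.1) is within a uniform constant of the corresponding magnitude. ∎

**Proof of (F3).** We use Step 1, which did not rely on (F3).

Let $g\in P$. It has infinite order because $\mathrm{id}\notin P$. The sets $U\cap M$ and $V\cap M$ are infinite, since finitely many translates of each cover $M$. As $gU\subset U$ and $g^{-1}V\subset V$, (T2) gives $g^+\in\overline U$ and $g^-\in\overline V$. Thus $g$ is loxodromic, and

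$$d(g^+,g^-)\ge2r,\qquad d(g^+,g^{-1})\ge2r.$$

By (E1) and (E2), $\|g\|_\phi=\phi(g,g^+)+O(1)$ tends to $+\infty$ along every sequence of distinct elements of $P$. By Lemma 1 and (F2), magnitudes then tend to $+\infty$ along every sequence of distinct elements of $\Gamma$. ∎

## 5. Remarks on applications

These remarks are not needed for the theorem.

**Separation of branches.** The quasi-isometric embedding argument in [S1, §6] uses one further property: elements of $\mathcal T$ with different first letters are uniformly far apart in $X$. Our semigroups have this property. The sets $s\mathcal T$ for $s\in S$ are disjoint, and $s\mathcal T\subset\{s\}\cup s\overline U$. The points $s$ are isolated, and the sets $s\overline U$ are compact and pairwise disjoint.

**Transverse groups.** In the notation of [S1, §4], let $\Gamma$ be a non-elementary $P_\theta$-transverse group, and let $\kappa$ be the Cartan projection. The group acts on its limit set as a convergence group. If $\psi\in\mathfrak a_\theta^*$ and $\psi\circ\kappa\to\infty$ on $\Gamma$, then $\psi\circ\kappa$ is a magnitude of an expanding cocycle ([BCZZ2, Proposition 10.3] and [BCZZ1, Proposition 3.4]). The theorem therefore gives free semigroups with the exponents required in [S1, Theorems 1.1 and 1.3]. If the action has a finite kernel, apply the theorem to the quotient and lift $S$.

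These semigroups are also $P_\theta$-Anosov, meaning that $\alpha(\kappa(w))$ grows at least linearly in $|w|_S$ for each $\alpha\in\theta$. To see this, write

$$\alpha=2\omega_\alpha-\sum_{\beta\ne\alpha}n_\beta\,\omega_\beta,\qquad n_\beta\ge0,$$

in terms of the fundamental weights. Each $\omega_\beta\circ\kappa$ is non-negative and subadditive. Also, $\omega_\alpha\in\mathfrak a_\theta^*$ and $2\omega_\alpha\circ\kappa\ge\alpha\circ\kappa\to\infty$, so $\omega_\alpha\circ\kappa$ satisfies (3.1). Hence $\alpha\circ\kappa$ satisfies (F3) and the lower bound on products in (3.1). These are all that the lower bound in Step 4 uses.

## References

- **[AMS]** H. Abels, G. Margulis and G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995), 1–30.
- **[BJ]** C. Bishop and P. Jones, *Hausdorff dimension and Kleinian groups*, Acta Math. 179 (1997), 1–39.
- **[BCZZ1]** P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, *Patterson–Sullivan theory for coarse cocycles*, arXiv:2404.09713.
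- **[BCZZ2]** P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, *Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups*, arXiv preprint, 2024.
- **[C]** I. Choi, *Divergence-type semigroups in Kleinian groups and Hausdorff dimension*, arXiv:2512.02829.
- **[CLWY]** R. Coulon, M. Louvaris, D. Wise and G. Yehuda, *On the growth spectrum of hyperbolic groups*, arXiv:2607.02147.
- **[L]** F. W. Levi, *On semigroups*, Bull. Calcutta Math. Soc. 36 (1944), 141–146.
- **[M]** P. Mercat, *Entropie des semi-groupes d'isométries d'un espace Gromov-hyperbolique*, arXiv:1602.07809.
- **[PPS]** F. Paulin, M. Pollicott and B. Schapira, *Equilibrium states in negative curvature*, Astérisque 373 (2015); arXiv:1211.6242.
- **[S1]** A. Skenderi, *Free semigroups of large critical exponent*, arXiv:2502.02003.
- **[S2]** A. Skenderi, *Asymptotically large free semigroups in Zariski dense discrete subgroups of Lie groups*, arXiv:2510.10863.
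- **[T]** P. Tukia, *Convergence groups and Gromov's metric hyperbolic spaces*, New Zealand J. Math. 23 (1994), 157–187.
- **[Y]** W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019); arXiv:1612.03648.
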